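\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Fol}[3]{{\sf Fol}^{#2}(#1,#3)}
\newcommand{\C}{\mathbb C}
\newcommand{\Pj}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\extp}{{\textstyle\bigwedge}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Pic}{Pic}
\numberwithin{equation}{section}

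\title{A Lefschetz theorem for holomorphic foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 32S65, 37F75; Secondary: 14M10, 14J70}
\keywords{holomorphic foliations, Lefschetz theorems, ample divisors, polar varieties}

\begin{document}

\begin{abstract}
Let $X$ be a smooth projective hypersurface of degree $e\geq 2$. We prove that, for foliations of degree $d$ whose rank on $X$ is at least three, restriction from the projective space to $X$ is a bijection if and only if $e\geq d+2$. The codimension and the singularities of the foliations are arbitrary. We obtain the same statement for complete intersections of small codimension, and an extension theorem for ample divisors in any projective manifold. These results come from a criterion which tests the integrability of a twisted form on a divisor.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
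\tableofcontents

\section{Introduction}

A \emph{holomorphic foliation of codimension $q$} on a complex projective manifold $X$ is given by an integrable $q$-form with coefficients in a line bundle $N$ and without zeros in codimension one. The line bundle $N$ is the determinant of the normal sheaf, and $\dim X-q$ is the \emph{rank} of the foliation. When $X$ is a projective space, or a smooth complete intersection of dimension at least three, one writes $N=\OO_X(d+q+1)$ and calls $d$ the \emph{degree}. The foliations of codimension $q$ and degree $d$ are then the points of a quasi-projective variety $\Fol{X}{q}{d}$, see Section \ref{S:fol}.

The theorems of Lefschetz type say that certain objects on an ample divisor come, in a unique way, from the ambient manifold. For foliations, the problem of extending from a hypersurface to the projective space was posed by Cerveau in \cite[\S2.1]{Cer13}. Some hypothesis is needed. Figueira showed in \cite{Fig23} that every smooth surface of degree at least two in $\Pj^3$ carries a foliation of degree zero that does not extend, and that a foliation of degree one on the quadric threefold, found by Loray, Pereira, and Touzet \cite{LPT13}, does not extend either.

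In the positive direction, let $X\subset\Pj^{n+1}$, $n\geq3$, be a smooth hypersurface of degree $e$. By \cite[Theorem 3.6]{Fig23}, restriction identifies $\Fol{\Pj^{n+1}}{1}{d}$ with $\Fol{X}{1}{d}$ as soon as
\begin{equation}\label{E:old}
e\geq 2d+2 .
\end{equation}
For a smooth ample divisor $X$ of dimension at least three in any projective manifold $M$, Perrella and Velazquez \cite[Theorem 1.4]{PV} extended the codimension-one foliations which have unobstructed singularities and for which $\OO_X(X)\otimes N^{-2}$ is ample. The factor $2$ in both statements reflects the fact that the equation $\omega\wedge d\omega=0$ is quadratic in $\omega$.

More is known in the lowest degrees, where classifications are available. Araujo and Druel treated degree zero on quadrics \cite[Proposition 3.18]{AD16}, and foliations of minimal degree on cominuscule Grassmannians are studied in \cite{BFM,BKM}. Figueira, Kuster, Lizarbe, and Muniz \cite{FKLM} proved that codimension-one foliations of degree one extend from every smooth hypersurface of dimension at least three except the quadric threefold, and from many complete intersections. They also treated degree zero in codimension two.

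Here we consider all degrees and all codimensions. In rank at least three, we find the exact range in which the Lefschetz property holds for hypersurfaces.

\begin{MainTheorem}\label{T:A}
Let $q\geq1$ and $d\geq0$. Let $X\subset\Pj^{n+s}$ be a smooth complete intersection of type $(e_1,\dots,e_s)$, with $e_j\geq2$, and of dimension $n>(q+2)s$. The following are equivalent:
\begin{enumerate}
\item $e_j\geq d+2$ for $j=1,\dots,s$;
\item restriction defines an isomorphism $\Fol{\Pj^{n+s}}{q}{d}\to\Fol{X}{q}{d}$;
\item every foliation of codimension $q$ and degree $d$ on $X$ has exactly one extension to $\Pj^{n+s}$.
\end{enumerate}
\end{MainTheorem}

For $s=1$, the assumption on $n$ says precisely that the rank is at least three. In codimension one and dimension at least four, the theorem replaces \eqref{E:old} by the optimal bound $e\geq d+2$. The factor $2$ can be removed in an arbitrary ambient manifold as well, at the cost of a correction which depends only on that manifold and on $q$.

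\begin{MainTheorem}\label{T:B}
Let $M$ be a projective manifold, and fix a line bundle $H$ such that $H$ and $TM\otimes H$ are globally generated and $H^1(M,H)=0$. Let $X\subset M$ be a smooth ample divisor, and let $\F$ be a foliation on $X$ of codimension $q$ and rank at least three, whose normal sheaf has determinant $N$. If
\[
\OO_X(X)\otimes N^{-1}\otimes H^{-(q+1)}
\]
is ample on $X$, then $\F$ has exactly one extension to $M$.
\end{MainTheorem}

Any large power of an ample line bundle can serve as $H$. If $M$ is rational homogeneous, one may take $H=\OO_M$.

In both theorems, standard vanishing results extend the form defining the foliation to a unique twisted form $\omega$ on the ambient space. The difficulty is to prove that $\omega$ is integrable, and this is done in Theorem \ref{T:integrability}. Let us describe the main step for a $1$-form and a hypersurface $X=\{f=0\}$ of degree $e$. Given a constant vector $w$, consider the \emph{polar variety} of points of the cone over $X$ at which $w$ is tangent to the cone and lies in the kernel of the restriction of $d\omega$. It has codimension at most three when it is not empty, and along it
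\[
\iota_w d\omega=\mu\, df .
\]
Since $X$ is smooth, $df$ has no zeros. Hence $\mu$ is regular, even where the polar variety crosses the singular set of the foliation. But $\mu$ is homogeneous of degree $d-e+1<0$, so it vanishes. This removes the first obstruction to integrability. A normal form for closed forms along a hypersurface shows that the higher obstructions are global tensors of negative degree, and these vanish for a similar reason.

We do not settle the case of rank two, where the polar varieties may be finite. For threefolds in $\Pj^4$ we prove a partial result, Proposition \ref{P:threefold}, under an assumption on the singular scheme.

Section \ref{S:fol} fixes the terminology and contains the normal form. Section \ref{S:forms} deals with the extension of twisted forms, regardless of integrability. In Section \ref{S:int} we prove the integrability criterion. In Section \ref{S:spaces} we deduce Theorems \ref{T:A} and \ref{T:B} and give some applications.

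\section{Holomorphic foliations}\label{S:fol}

All manifolds are complex and connected. Let $M$ be a projective manifold, $N$ a line bundle on $M$, and $q\geq1$. We call $\omega\in H^0(M,\Omega^q_M\otimes N)$ \emph{integrable} if it is nonzero and, around a general point,
\[
\omega=u\,dz_1\wedge\dots\wedge dz_q
\]
for some holomorphic functions $u,z_1,\dots,z_q$. By the Frobenius theorem, this is the usual condition of local decomposability and integrability, see \cite{Med}. A \emph{foliation} of codimension $q$ is an integrable $q$-form whose zero set has codimension at least two, taken up to a constant factor. The foliations form a locally closed subset of $\Pj H^0(M,\Omega^q_M\otimes N)$, which we endow with its reduced structure. For $N=\OO_M(d+q+1)$ this variety is $\Fol{M}{q}{d}$.

For a submanifold $X\subset M$, we write $\omega|_X\in H^0(X,\Omega^q_X\otimes N)$ for the pullback of $\omega$. We follow the terminology of \cite{Fig23}.

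\begin{definition}\label{D:ext}
Let $\G$ be a foliation on $M$ defined by $\omega$. If the zero set of $\omega|_X$ has codimension at least two in $X$, the foliation $\F$ defined by $\omega|_X$ is the \emph{restriction} of $\G$, and $\G$ is an \emph{extension} of $\F$.
\end{definition}

\subsection{Foliations and closed forms}\label{SS:atiyah}
Let $\pi\colon\wh M\to M$ be the complement of the zero section in the total space of $N^{-1}$, and let $R$ be the vector field generating the action of $\C^*$. The \emph{Atiyah bundle} $\A_M=T\wh M/\C^*$ is a vector bundle on $M$, and there is an exact sequence
\begin{equation}\label{E:atiyah}
0\lra\OO_M\lra\A_M\lra TM\lra0 .
\end{equation}
For a submanifold $X\subset M$ we set $\wh X=\pi^{-1}(X)$. Then $\A_X$ is a subbundle of $\A_M|_X$, and the quotient is the normal bundle of $X$.

A local frame of $N$ is a function $t$ on $\wh M$, linear on the fibers. If $\omega$ is represented in this frame by a $q$-form $\omega'$, the forms $t\,\pi^*\omega'$ glue to a $q$-form $\wh\omega$ on $\wh M$. It satisfies
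\[
\iota_R\wh\omega=0\quad\text{and}\quad\iota_Rd\wh\omega=\wh\omega .
\]
We regard $d\wh\omega$ both as a closed form on $\wh M$ and as a section of $\extp^{q+1}\A_M^*\otimes N$.

A differential form is \emph{decomposable} if its value at each point is a product of covectors, possibly zero. This condition is expressed by the Pl\"ucker equations. Hence it holds everywhere once it holds on a nonempty open set. The next lemma is well known, cf.\ \cite{Med}.

\begin{lemma}\label{L:decomposable}
A nonzero form $\omega\in H^0(M,\Omega^q_M\otimes N)$ is integrable if and only if $d\wh\omega$ is decomposable. In particular, if $\omega$ is integrable and $\omega|_X\neq0$, then $\omega|_X$ is integrable.
\end{lemma}

\begin{proof}
If $\wh\omega=tu\,dz_1\wedge\dots\wedge dz_q$ on an open set, then $d\wh\omega=d(tu)\wedge dz_1\wedge\dots\wedge dz_q$ there. Conversely, assume that $d\wh\omega$ is decomposable, and work where $\wh\omega\neq0$. The kernel $K$ of the closed form $d\wh\omega$ is an involutive subbundle of corank $q+1$, invariant under the flow of $R$. The form $\wh\omega=\iota_Rd\wh\omega$ is decomposable with kernel $K\oplus\C R$, which is therefore involutive. So $\omega$ is decomposable with involutive kernel, and we apply the Frobenius theorem.
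\end{proof}

\begin{remark}\label{R:euler}
Let $M$ be the projective space of lines in a vector space $V$, and let $N=\OO_M(k)$ with $k>0$. The map $x\mapsto x^{\otimes k}$ is an \'etale covering $V\setminus\{0\}\to\wh M$. It identifies $\A_M$ with $V\otimes\OO_M(1)$.
\end{remark}

\subsection{A normal form along a hypersurface}
The following lemma isolates the first order at which a closed form fails to be decomposable. For codimension-one foliations, an obstruction theory for the extension to successive infinitesimal neighborhoods is developed in \cite[\S3]{PV}. We only need a statement at a general point of the hypersurface.

\begin{lemma}\label{L:normal}
Let $(Y,0)$ be a germ of manifold and let $X=\{f=0\}$, with $f(0)=0$ and $df(0)\neq0$. Let $\Theta$ be a germ of closed $p$-form, $p\geq2$, whose pullback $\Theta_0$ to $X$ is decomposable and nonzero at $0$. Denote by $K\subset TX$ the kernel of $\Theta_0$. If $\Theta$ is not decomposable, then
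\begin{equation}\label{E:normal}
\Theta=dz_1\wedge\dots\wedge dz_p+d(f^m\alpha)
\end{equation}
for an integer $m\geq1$, germs of functions $z_1,\dots,z_p$, and a germ of $(p-1)$-form $\alpha$ whose pullback $\alpha_0$ to $X$ satisfies $\iota_y\alpha_0\neq0$ for some section $y$ of $K$.
\end{lemma}

\begin{proof}
Since $\Theta_0$ is closed, $K$ is involutive, and in suitable coordinates on $X$ we have $\Theta_0=a(z_1,\dots,z_p)\,dz_1\wedge\dots\wedge dz_p$. Replacing $z_1$ by a primitive of $a$ with respect to $z_1$, we may assume that $a=1$. Extend the $z_i$ to $Y$, and write $\zeta=dz_1\wedge\dots\wedge dz_p$. The form $\Theta-\zeta$ is closed and its pullback to $X$ is zero. In coordinates $(x,f)$, the homotopy formula for the maps $(x,f)\mapsto(x,\tau f)$, $0\leq\tau\leq1$, gives a primitive of $\Theta-\zeta$ which is divisible by $f$. Thus \eqref{E:normal} holds with $m=1$ for some $\alpha$.

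Suppose that \eqref{E:normal} holds for some $m$, and that $\iota_y\alpha_0=0$ for every section $y$ of $K$. We claim that $\Theta$ has an expression of the same type with exponent $m+1$. Note that $\zeta$ pulls back to $\Theta_0$, so $K$ is the common kernel of the $dz_i$ on $X$. Hence there are functions $a_i$ such that $\alpha_0$ is the pullback of
\[
\beta=\sum_{i=1}^p(-1)^{i-1}a_i\,dz_1\wedge\dots\wedge dz_{i-1}\wedge dz_{i+1}\wedge\dots\wedge dz_p .
\]
Let $I$ be the ideal generated by $f^{m+1}$ and $f^mdf$ in the algebra of germs of forms. Then $f^m(\alpha-\beta)\in I$. Put $z_i'=z_i+f^ma_i$. The product $\zeta'=dz_1'\wedge\dots\wedge dz_p'$ is the sum of $\zeta+d(f^m\beta)$ and of terms
\[
d(f^ma_i)\wedge d(f^ma_j)\wedge\sigma=d\big(f^ma_i\,d(f^ma_j)\wedge\sigma\big),
\]
with $\sigma$ closed. As $2m\geq m+1$, we have $f^ma_i\,d(f^ma_j)\in I$. Therefore
\[
\Theta-\zeta'=d\big(f^{m+1}\gamma+f^mdf\wedge\gamma'\big)=d\Big(f^{m+1}\big(\gamma-\tfrac{1}{m+1}d\gamma'\big)\Big)
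\]
for some forms $\gamma$ and $\gamma'$. This proves the claim.

If the conclusion of the lemma were false, we would thus get \eqref{E:normal} for every $m$. Then $\Theta$ would agree with a decomposable form modulo $f^{m-1}$ for every $m$. The Pl\"ucker equations, evaluated on the coefficients of $\Theta$, would belong to $\bigcap_m(f^m)=0$, and $\Theta$ would be decomposable.
\end{proof}

\section{Extensions and restrictions of twisted forms}\label{S:forms}

The results of this section are standard, and versions of them can be found in \cite[Proposition 5.22]{ACM} and \cite[\S3]{Fig23}. We prove them in the form in which they will be used.

\subsection{Complete intersections}

\begin{proposition}\label{P:forms-ci}
Let $X\subset\Pj^{n+s}$ be a smooth complete intersection of dimension $n$ and type $(e_1,\dots,e_s)$, and let $1\leq q\leq n-2$. The restriction map
\[
H^0(\Pj^{n+s},\Omega^q_{\Pj^{n+s}}(k))\lra H^0(X,\Omega^q_X(k))
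\]
is surjective for every $k$. If $k\leq e_j+q-1$ for all $j$, then it is bijective, and a nonzero form $\omega$ vanishes along a divisor if and only if $\omega|_X$ does.
\end{proposition}

\begin{proof}
Let $f_1,\dots,f_s$ be the equations of $X$, and let $C\subset V=\C^{n+s+1}$ be the cone over $X$ without its vertex. In the Zariski topology, $H^i(C,\OO_C)=\bigoplus_lH^i(X,\OO_X(l))$. This group is $\C[V]/(f_1,\dots,f_s)$ for $i=0$, and it is zero for $0<i<n$. The forms $df_j$ span a trivial subbundle $F$ of $V^*\otimes\OO_C$ with quotient $\Omega^1_C$. So we have a resolution by trivial bundles
\[
0\to S^pF\to\dots\to F\otimes\extp^{p-1}V^*\to\OO_C\otimes\extp^pV^*\to\Omega^p_C\to0 .
\]
For $p\leq n-1$ it remains exact on global sections. Hence every regular $p$-form on $C$ is the pullback of a polynomial form, and a polynomial $p$-form with zero pullback lies in the ideal generated by the $f_j$ and the $df_j$.

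Give weight one to the coordinates of $V$ and to their differentials, and let $E$ be the Euler vector field. A nonzero section $\eta$ of $\Omega^q_X(k)$ is a $q$-form of weight $k$ on $C$ with $\iota_E\eta=0$. It is the pullback of a polynomial form $\omega'$ of weight $k$, and in particular $k>0$. The form $\frac1k\iota_Ed\omega'$ is a section of $\Omega^q_{\Pj^{n+s}}(k)$ which restricts to $\eta$.

Now let $k\leq e_j+q-1$ for all $j$. If $\omega|_X=0$, then $d\omega$ is a $(q+1)$-form of weight $k$ in the ideal above. A nonzero homogeneous $(q+1)$-form in this ideal has weight at least $\min_je_j+q$. So $d\omega=0$, and $k\omega=\iota_Ed\omega=0$. As a nonzero polynomial $q$-form has positive weight, $\omega=0$.

If $\omega$ vanishes along a divisor, then so does $\omega|_X$. Conversely, assume that $\omega|_X$ vanishes along a divisor. Since $\Pic(X)$ is generated by $\OO_X(1)$, we have $\omega|_X=h\eta$ for a nonconstant homogeneous polynomial $h$. By surjectivity $\eta=\omega'|_X$ for some twisted form $\omega'$, and by injectivity $\omega=h\omega'$.
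\end{proof}

\subsection{Ample divisors}
We use the Akizuki--Nakano theorem: if $B^{-1}$ is an ample line bundle on a projective manifold $X$, then $H^i(X,\Omega^a_X\otimes B)=0$ for $i+a<\dim X$, see \cite[\S4.2]{Laz}.

\begin{proposition}\label{P:forms-ample}
Let $X$ be a smooth ample divisor in a projective manifold $M$, with $\dim X\geq q+2$. Let $N$ be a line bundle on $M$ such that $\OO_X(X)\otimes N^{-1}$ is ample on $X$. Then the restriction map $H^0(M,\Omega^q_M\otimes N)\to H^0(X,\Omega^q_X\otimes N)$ is bijective.
\end{proposition}

\begin{proof}
Put $B_j=N(-jX)$. For $j\geq1$, the inverse of $B_j|_X$ is ample. Consider the sequences
\begin{equation}\label{E:conormal}
0\lra\Omega^{q-1}_X\otimes B_{j+1}\lra\Omega^q_M|_X\otimes B_j\lra\Omega^q_X\otimes B_j\lra0 .
\end{equation}
They give $H^i(X,\Omega^q_M|_X\otimes B_j)=0$ for $i=0,1$ and $j\geq1$. For these $i$ and $j$, the map
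\[
H^i(M,\Omega^q_M\otimes B_{j+1})\lra H^i(M,\Omega^q_M\otimes B_j)
\]
is thus surjective. These groups vanish for large $j$, by Serre duality and Serre vanishing, so they vanish for $j=1$. It follows that $H^0(M,\Omega^q_M\otimes N)\cong H^0(X,\Omega^q_M|_X\otimes N)$. We conclude with \eqref{E:conormal} for $j=0$.
\end{proof}

\section{Integrability theorem for twisted forms}\label{S:int}

This section contains the integrability criterion, Theorem \ref{T:integrability}, on which both main theorems rest. We begin with the vanishing statement used in its proof.

\subsection{Incidence varieties}
Bogomolov and De Oliveira \cite{BdO} proved the vanishing of twisted symmetric differentials by restricting them to the fibers of the tangent map. The next lemma is their argument in abstract form.

\begin{lemma}\label{L:vanishing}
Let $X$ be a projective manifold and $W$ a vector space of finite dimension. Let $\Gamma\subset X\times W$ be a reduced and irreducible closed subvariety of codimension less than $\dim X$. If $D$ is an ample line bundle on $X$, the pullback of $D^{-1}$ to $\Gamma$ has no nonzero section.
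\end{lemma}

\begin{proof}
We have $\dim\Gamma>\dim W$. So every point of $\Gamma$ lies on an irreducible projective curve contained in a fiber of $\Gamma\to W$. The degree of $D^{-1}$ on this curve is negative, so any section vanishes along it.
\end{proof}

We keep the notation of \S\ref{SS:atiyah}. Let $H$ be a line bundle on $M$ such that $\A_M\otimes H$ is globally generated, and put $W=H^0(M,\A_M\otimes H)$. For a closed submanifold $X\subset M$ of codimension $s$, and $r\geq1$, let
\begin{equation}\label{E:Tr}
T_r=\big\{(x,w_1,\dots,w_r)\in X\times W^r \;\big|\; w_i(x)\in(\A_X\otimes H)_x\text{ for all } i\big\}.
\end{equation}
This is a vector bundle over $X$, of codimension $rs$ in $X\times W^r$. The evaluation $T_r\to(\A_X\otimes H)^{\oplus r}$ is a surjective map of vector bundles. We will apply Lemma \ref{L:vanishing} to $T_{q+2}$ and to a subvariety of $T_q$. The fibers of the latter over $W^q$ are polar varieties, of the kind studied for distributions by Mol \cite{Mol}.

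\subsection{Forms with integrable restriction}

\begin{theorem}\label{T:integrability}
Let $M$ be a projective manifold, and let $N$ and $H$ be line bundles on $M$ such that $\A_M\otimes H$ is globally generated, where $\A_M$ is the Atiyah bundle associated with $N$. Let $X\subset Y\subset M$ be closed submanifolds such that $X$ is a divisor in $Y$ and has codimension $s$ in $M$. Denote by $L$ the normal bundle of $X$ in $Y$. Assume that
\begin{enumerate}
\item $\dim X>(q+2)s$; and
\item $L$, $\;L\otimes N^{-1}\otimes H^{-q}$, and $L^2\otimes N^{-2}\otimes H^{-(2q+1)}$ are ample on $X$.
\end{enumerate}
If $\omega\in H^0(Y,\Omega^q_Y\otimes N)$ and $\omega|_X$ is integrable, then $\omega$ is integrable.
\end{theorem}

\begin{proof}
Let $\Theta=d\wh\omega$, and let $\Theta_0$ be its pullback to $\wh X$. By Lemma \ref{L:decomposable}, $\Theta_0$ is decomposable, and it is not identically zero because $\omega|_X\neq0$. On the Zariski open set $X^\circ\subset X$ where $\Theta_0\neq0$, its kernel is a subbundle $K\subset\A_X$ of corank $q+1$.

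Assume that $\omega$ is not integrable. Then $\Theta$ is not decomposable on any nonempty open subset of $\wh Y$. Fix a point $x_0\in X^\circ$ and a local equation $f$ of $X$ in $Y$ at $x_0$. Apply Lemma \ref{L:normal}, with $p=q+1$, at a point of $\wh X$ over $x_0$. Near this point we get
\begin{equation}\label{E:local}
\Theta=\zeta+mf^{m-1}df\wedge\alpha+f^md\alpha,\qquad\zeta=dz_1\wedge\dots\wedge dz_{q+1},
\end{equation}
where $\alpha$ is a $q$-form with $\iota_y\alpha_0\neq0$ for some $y\in K$. We will prove that $\iota_y\alpha_0=0$ for all $y\in K$, which is a contradiction. For a tuple $v$ of vectors, $\iota_v$ denotes the successive contraction with its entries.

\medskip
\noindent{\bf Case 1: $m=1$.} Let $\Gamma^\circ$ be the set of points $(x,w)\in T_q$ such that $x\in X^\circ$ and the vectors $w_1(x),\dots,w_q(x)$ are linearly dependent modulo $K\otimes H$. The matrices of size $(q+1)\times q$ and rank less than $q$ form an irreducible variety of codimension two. Since the evaluation map of $T_q$ is surjective, $\Gamma^\circ$ is irreducible of codimension two in $T_q$. Let $\Gamma\subset T_q$ be its closure. The codimension of $\Gamma$ in $X\times W^q$ is
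\[
qs+2\leq(q+2)s<\dim X .
\]

The rule $(x,w)\mapsto\iota_{w(x)}\Theta$ defines a regular section $\mu$ of the pullback of $\A_Y^*\otimes N\otimes H^q$ to $\Gamma$. Its image in $\A_X^*\otimes N\otimes H^q$ is $\iota_{w(x)}\Theta_0$. This image vanishes on $\Gamma^\circ$, hence on $\Gamma$. Now
\[
0\lra L^{-1}\lra\A_Y^*|_X\lra\A_X^*\lra0
\]
is an exact sequence of vector bundles on the whole of $X$. So $\mu$ is a regular section, on all of $\Gamma$, of the pullback of $L^{-1}\otimes N\otimes H^q$. By Lemma \ref{L:vanishing}, $\mu=0$.

Let $x\in X^\circ$, and let $v=(v_1,\dots,v_q)$ be vectors in $\A_{X,x}$ with $v_1\in K_x$. After trivializing $H$ at $x$, we can write $v=w(x)$ with $(x,w)\in\Gamma^\circ$. Hence $\iota_v\Theta=0$ as a linear form on $\A_{Y,x}$. For $x$ near $x_0$, we compare this with \eqref{E:local}. We have $\iota_v\zeta=0$, because $dz_i(v_1)=0$ for all $i$. Moreover, $f$ vanishes on $X$ and $df(v_j)=0$ for all $j$. Therefore
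\[
0=\iota_v\Theta=\pm\,\alpha_0(v_1,\dots,v_q)\,df .
\]
This says that $\iota_y\alpha_0=0$ for all $y\in K$.

\medskip
\noindent{\bf Case 2: $m\geq2$.} For a tuple $u=(u_1,\dots,u_{q-1})$ of vectors in a fiber of $\A_Y$, which is empty if $q=1$, put
\[
Q(u)=\iota_u\Theta\wedge\iota_u\Theta .
\]
Then $Q$ is a global section on $Y$ of $(S^2\A_Y^*)^{\otimes(q-1)}\otimes\extp^4\A_Y^*\otimes N^2$. The $2$-form $\iota_u\zeta$ is decomposable, so its square is zero. Since $2m-2\geq m$, formula \eqref{E:local} gives
\begin{equation}\label{E:Q}
Q(u)\equiv2m\,f^{m-1}\,\iota_u\zeta\wedge\iota_u(df\wedge\alpha)\pmod{f^m}.
\end{equation}
Thus $Q$ vanishes to order at least $m-1$ along $X$ near $x_0$, and hence along all of $X$. Dividing by the $(m-1)$-th power of the section of $\OO_Y(X)$ which defines $X$, we obtain
\[
Q'\in H^0\big(X,(S^2\A_Y^*)^{\otimes(q-1)}\otimes\extp^4\A_Y^*\otimes N^2\otimes L^{1-m}\big).
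\]

Take now the vectors $u_i$ in $\A_X$. Then $\iota_u(df\wedge\alpha)=\pm\,df\wedge\iota_u\alpha$. By \eqref{E:Q}, the $4$-form $Q'(u)$ restricts to zero on $\A_X$ near $x_0$, and so everywhere on $X$. The kernel of $\extp^4\A_Y^*|_X\to\extp^4\A_X^*$ is $\extp^3\A_X^*\otimes L^{-1}$. Hence $Q'$ determines a section
\[
\Psi\in H^0\big(X,(S^2\A_X^*)^{\otimes(q-1)}\otimes\extp^3\A_X^*\otimes N^2\otimes L^{-m}\big),
\]
which near $x_0$ is given by
\[
\Psi(u)=\pm\,2m\;\iota_u\Theta_0\wedge\iota_u\alpha_0 .
\]

The tensor $\Psi$ takes $q+2$ vectors as arguments. It is quadratic in $q-1$ of them and linear in the other three. By evaluation, it gives a section on $T_{q+2}$ of the pullback of
\[
N^2\otimes L^{-m}\otimes H^{2q+1}.
\]
The inverse of this line bundle is ample, because $m\geq2$. The codimension of $T_{q+2}$ is $(q+2)s<\dim X$. By Lemma \ref{L:vanishing} the section is zero, and so $\Psi=0$.

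Finally, let $y\in K_x$ with $x$ near $x_0$. Contracting $\Psi(u)=0$ with $y$, we find
\[
\alpha_0(u_1,\dots,u_{q-1},y)\;\iota_u\Theta_0=0 .
\]
For general $u$ we have $\iota_u\Theta_0\neq0$. So $\alpha_0(u_1,\dots,u_{q-1},y)=0$ for general $u$, and then for all $u$. Again $\iota_y\alpha_0=0$ for all $y\in K$.
\end{proof}

\begin{remark}
The normal form was used at a single general point of $X$. The singularities of $\omega|_X$ play no role because $\mu$ and $\Psi$ are built from the global form $\Theta$, and are therefore regular everywhere.
\end{remark}

\section{Spaces of foliations on complete intersections and ample divisors}\label{S:spaces}

\subsection{Complete intersections}
We first construct the examples which show that the bound in Theorem \ref{T:A} cannot be improved.

\begin{lemma}\label{L:sharp}
Let $X\subset\Pj^{n+s}$ be a smooth complete intersection of dimension $n\geq q+2$. If one of its equations has degree $e\leq d+1$, then some foliation of codimension $q$ and degree $d$ on $X$ has more than one extension.
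\end{lemma}

\begin{proof}
Let $f$ be the equation of degree $e$. Take general linear forms $\ell_1,\dots,\ell_q$. For a homogeneous polynomial $G$ of degree $d+1$, put
\[
\omega_G=\iota_E(dG\wedge d\ell_1\wedge\dots\wedge d\ell_q)\in H^0(\Pj^{n+s},\Omega^q_{\Pj^{n+s}}(d+q+1)),
\]
where $E$ is the Euler vector field. Its differential is decomposable, so $\omega_G$ is integrable whenever it is nonzero.

Let $G$ be general. By Bertini's theorem, $Z=X\cap\{G=\ell_1=\dots=\ell_q=0\}$ is a transverse intersection, of dimension $n-q-1\geq1$. Near a point over $Z$, the functions $G,\ell_1,\dots,\ell_q$ are part of a system of coordinates on the cone over $X$. Up to nonzero constants, they are also the coefficients of $\omega_G$ in these coordinates. So near $Z$ the zero set of $\omega_G|_X$ is $Z$ itself, which has codimension $q+1\geq2$. Every nonzero effective divisor on $X$ is ample, and therefore meets $Z$. It follows that $\omega_G|_X$ has no divisorial zeros, and defines a foliation $\F$ of degree $d$.

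Let $h\neq0$ be homogeneous of degree $d+1-e$. The forms $\omega_G$ and $\omega_{G+fh}$ have the same restriction to $X$. Neither vanishes along a divisor, since such a divisor would meet $X$ in codimension at most one. So both define extensions of $\F$. If they were proportional they would be equal, and then $d(fh)\wedge d\ell_1\wedge\dots\wedge d\ell_q=0$. In that case $fh$, and hence its factor $f$, would be a polynomial in $\ell_1,\dots,\ell_q$. This is impossible, because $f$ does not vanish on the general linear space $\{\ell_1=\dots=\ell_q=0\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:A}]
A foliation and its extensions have the same degree, so (2) implies (3). By Lemma \ref{L:sharp}, (3) implies (1).

Assume (1), and put $k=d+q+1$. Then $k\leq e_j+q-1$ for all $j$. By Proposition \ref{P:forms-ci}, restriction is a linear isomorphism
\[
H^0(\Pj^{n+s},\Omega^q_{\Pj^{n+s}}(k))\lra H^0(X,\Omega^q_X(k)),
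\]
under which the forms without divisorial zeros correspond. By Lemma \ref{L:decomposable}, it sends integrable forms to integrable forms. To obtain (2), it remains to prove that $\omega$ is integrable whenever $\omega|_X$ is.

By \cite[Lemma 2.1]{FKLM}, the equations of $X$ can be chosen and ordered so that the first $i$ of them define a smooth complete intersection $X_i$, for every $i$. Thus
\[
X=X_s\subset X_{s-1}\subset\dots\subset X_0=\Pj^{n+s},
\]
and, after renumbering the degrees, the normal bundle of $X_i$ in $X_{i-1}$ is $\OO_{X_i}(e_i)$. We apply Theorem \ref{T:integrability} to $X_i\subset X_{i-1}\subset\Pj^{n+s}$, with $N=\OO(k)$ and $H=\OO(-1)$. By Remark \ref{R:euler}, the bundle $\A_{\Pj^{n+s}}\otimes H$ is trivial. We have $\dim X_i\geq n>(q+2)i$. The three line bundles in the theorem have degrees
\[
e_i,\qquad e_i-k+q=e_i-d-1,\qquad 2e_i-2k+2q+1=2(e_i-d-1)+1,
\]
which are all positive. So the integrability of $\omega|_{X_i}$ implies that of $\omega|_{X_{i-1}}$. Descending induction on $i$ shows that $\omega$ is integrable.
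\end{proof}

Theorem \ref{T:A} carries the classifications known on projective spaces over to hypersurfaces. In codimension one, the next statement was available for $e\geq6$ and $e\geq8$ respectively, by \eqref{E:old}.

\begin{corollary}
Let $X\subset\Pj^{n+1}$ be a smooth hypersurface of degree $e$ and dimension $n\geq4$. If $e\geq4$, then $\Fol{X}{1}{2}$ has exactly six irreducible components. If $e\geq5$, then $\Fol{X}{1}{3}$ has at least $24$ irreducible components.
\end{corollary}

\begin{proof}
These numbers are established for $\Pj^{n+1}$ in \cite{CLN96} and \cite[Theorem C]{CLP}.
\end{proof}

\begin{corollary}
Let $X\subset\Pj^{n+1}$ be a smooth hypersurface of degree at least three. A foliation on $X$ of degree one, codimension $q$, and rank at least three is of one of the following types:
\begin{enumerate}
\item it is defined by a rational map to $\Pj(1^q,2)$ given by $q$ linear forms and one quadratic form; or
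\item it is the pullback, by a linear projection, of the foliation of $\Pj^{q+1}$ defined by a global vector field.
\end{enumerate}
\end{corollary}

\begin{proof}
By \cite[Theorem 6.2]{LPT13}, this alternative holds for the foliations of degree one and codimension $q$ on $\Pj^{n+1}$. We conclude by Theorem \ref{T:A}.
\end{proof}

Recall that the canonical bundle of a foliation is $K_\F=K_X\otimes N$. The following consequence applies in particular to Fano foliations.

\begin{corollary}
Let $X\subset\Pj^{n+1}$ be a smooth hypersurface of degree $e$, and let $\F$ be a foliation on $X$ of rank $r$ such that $K_\F^{-1}$ is nef. If $3\leq r\leq2e-3$, then $\F$ has exactly one extension to $\Pj^{n+1}$. If $2e\geq n+2$, this covers every rank $r\geq3$.
\end{corollary}

\begin{proof}
Let $d$ be the degree of $\F$. It is nonnegative, by Proposition \ref{P:forms-ci} and Bott's formula. Since $K_\F=\OO_X(e+d-r-1)$, we have $d\leq r+1-e\leq e-2$, and Theorem \ref{T:A} applies. The last assertion follows from $r\leq n-1$.
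\end{proof}

\subsection{Ample divisors}

\begin{proof}[Proof of Theorem \ref{T:B}]
We have $\dim X\geq q+3$. By the Lefschetz theorem for Picard groups \cite[\S3.1]{Laz}, $N$ is the restriction of a unique line bundle on $M$, which we also call $N$. Twisting \eqref{E:atiyah} by $H$, and using the three assumptions on $H$, we see that $\A_M\otimes H$ is globally generated.

Put $L=\OO_X(X)$ and $D=L\otimes N^{-1}\otimes H^{-(q+1)}$. As $D$ is ample and $H$ is nef, the line bundles
\begin{gather*}
L\otimes N^{-1}=D\otimes H^{q+1},\qquad L\otimes N^{-1}\otimes H^{-q}=D\otimes H,\\
L^2\otimes N^{-2}\otimes H^{-(2q+1)}=D^2\otimes H
\end{gather*}
are ample on $X$. By Proposition \ref{P:forms-ample}, a form defining $\F$ is the restriction of a unique $\omega\in H^0(M,\Omega^q_M\otimes N)$. By Theorem \ref{T:integrability}, with $Y=M$ and $s=1$, the form $\omega$ is integrable. A divisor of zeros of $\omega$ would meet the ample divisor $X$ in codimension at most one, so there is no such divisor. Thus $\omega$ defines an extension of $\F$. It is the only one, by the uniqueness of $N$ and of $\omega$.
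\end{proof}

\begin{corollary}
Let $X$ be a smooth ample divisor in a rational homogeneous manifold $M$. A foliation of rank at least three on $X$ for which $\OO_X(X)\otimes N^{-1}$ is ample has exactly one extension to $M$.
\end{corollary}

\begin{proof}
The bundle $TM$ is globally generated and $H^1(M,\OO_M)=0$, so we may take $H=\OO_M$.
\end{proof}

\subsection{Foliations on threefolds}
In rank one, Theorem \ref{T:A} fails because of the examples on surfaces recalled in the introduction. We do not know whether it holds in rank two. For codimension-one foliations on threefolds in $\Pj^4$, the implication from (1) to (3) is known for $e\geq2d+2$ by \cite{Fig23}. It is also known for $(d,e)=(1,3)$ by \cite{FKLM}, where the proof uses the Koszul complex of the partial derivatives of the cubic. We can get within one of the bound $d+2$ under an assumption on the singular scheme, that is, on the zero scheme of the defining form. The $2$-form $\eta$ below is the one which governs first order unfoldings, cf.\ \cite[\S2]{PV}.

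\begin{proposition}\label{P:threefold}
Let $X\subset\Pj^4$ be a smooth hypersurface of degree $e$, and let $\F$ be a codimension-one foliation of degree $d\leq e-3$ on $X$. If the singular scheme of $\F$ is generically reduced along each of its curves, then $\F$ has exactly one extension to $\Pj^4$.
\end{proposition}

\begin{proof}
Put $k=d+2<e$, and let $\omega_0\in H^0(X,\Omega^1_X(k))$ define $\F$. By Proposition \ref{P:forms-ci}, $\omega_0=\omega|_X$ for a unique $\omega$, which has no divisorial zeros. We must prove that the section $\tau=\omega\wedge d\omega$ of $\Omega^3_{\Pj^4}(2k)$ is zero.

In local coordinates $(x,f)$ with $X=\{f=0\}$, write $\omega\equiv\omega_0+a\,df+f\omega_1$ modulo $f^2$ and $f\,df$. Here $a$ is a function and $\omega_1$ is a $1$-form on $X$. Put $\beta=da-\omega_1$. At the points of $X$ we have
\[
d\omega=d\omega_0+\beta\wedge df\quad\text{and}\quad\tau=\eta\wedge df,\quad\text{where}\quad\eta=a\,d\omega_0+\omega_0\wedge\beta .
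\]
So $\eta$ is a global section of $\Omega^2_X(2k-e)$.

On an irreducible curve $S$ of zeros of $\omega_0$, the form $\omega=a\,df$ is a section of $\OO_S(k-e)$, and hence $a$ vanishes on $S$. Let $U\subset X$ be the complement of a finite set, such that the singular scheme is a reduced curve in $U$. Locally on $U$, the function $a$ lies in the ideal of the coefficients of $\omega_0$, that is, $a=\iota_\xi\omega_0$ for a vector field $\xi$. Contracting $\omega_0\wedge d\omega_0=0$ with $\xi$ gives $a\,d\omega_0=\omega_0\wedge\iota_\xi d\omega_0$. Therefore $\eta|_U$ is a section of the image of
\[
\omega_0\wedge\,\cdot\;\colon\Omega^1_X(k-e)\lra\Omega^2_X(2k-e).
\]
The kernel of this map is $\OO_X(-e)$. As $X\setminus U$ has codimension three, we have
\begin{gather*}
H^1(U,\OO_X(-e))=H^1(X,\OO_X(-e))=0,\\
H^0(U,\Omega^1_X(k-e))=H^0(X,\Omega^1_X(k-e))=0 .
\end{gather*}
It follows that $\eta=0$. Thus $\tau=f\tau'$ for a section $\tau'$ of $\Omega^3_{\Pj^4}(2k-e)$.

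The equation $\eta=0$ implies $d\omega_0\wedge\beta=0$. If $a\neq0$, this is seen by multiplying $\eta$ by $\beta$. If $a=0$, then $\beta$ is a multiple of $\omega_0$. So at the points of $X$,
\[
df\wedge\tau'=d\tau=d\omega\wedge d\omega=2\,d\omega_0\wedge\beta\wedge df=0 .
\]
Hence the pullback of $\tau'$ to $X$ is zero, and along $X$ the form $\tau'$ is a section of the subbundle $\Omega^2_X(2k-2e)$. This bundle has no nonzero section, by the Akizuki--Nakano theorem. Thus $\tau'$ comes from $H^0(\Pj^4,\Omega^3_{\Pj^4}(2k-2e))=0$, and $\tau=0$.
\end{proof}

\end{document}
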